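\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\En}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gF}{g_{\mathrm{Fuchsian}}}

\title{A Harnack inequality and quantitative metric domination for Hitchin representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By theorems of Dai--Li and Li, the metric of an equivariant minimal surface for a Hitchin representation into $PSL(n,\mathbb R)$ dominates the Fuchsian metric in its conformal class, and equality at one point forces equality everywhere. We prove a Harnack inequality for the logarithm of the ratio of the two metrics, valid on the whole Hitchin component. We also show that the metric dominates all the metrics on an initial segment of its $\mathbb C^*$-orbit, and this segment grows without bound. Both results come from a pointwise comparison with one scalar vortex equation, with constants depending only on $n$. The comparison has the optimal order when the differentials of degree less than $3n/4$ vanish, in particular for every Hitchin minimal surface for $PSL(4,\mathbb R)$.
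\end{abstract}
\maketitle

\section{Introduction}
Let $\Sigma$ be a closed Riemann surface of genus at least $2$, with canonical bundle $K$ of degree $d=-\chi(\Sigma)$ and Hermitian hyperbolic metric $g_0$. Hitchin \cite{Hit92} parametrized the Hitchin component for $PSL(n,\mathbb R)$ by Higgs bundles $(E,\phi_q)$, where
\[
q=(q_2,\dots,q_n)\in\bigoplus_{j=2}^nH^0(K^j).
\]
Each $q$ gives an equivariant harmonic map from $\widetilde\Sigma$ to the symmetric space. We write the $(1,1)$ part of its pullback metric as
\[
g_q=2n\tr(\phi_q\phi_q^*)=\En_q\cdot\gF,\qquad \gF=\tfrac16(n^4-n^2)g_0 .
\]
When $q_2=0$, the map is a minimal immersion and $g_q$ is its induced metric.

Dai and Li \cite{DL} proved that $\En_q\geq1$ when only $q_n$, or only $q_{n-1}$, is present, and that equality at one point implies $q=0$. Li \cite{Li} extended this to every $q$, as conjectured in \cite{DL}, and Li--Mochizuki \cite{LM} treated non-compact surfaces. These theorems do not say how large $\En_q$ must be at a given point. The eigenvalues of $\phi_q$ give a lower bound, but it is void at a common zero of the differentials. The high energy asymptotics of Mochizuki \cite{Mo} and Sagman--Smillie \cite{SS} hold away from the points where eigenvalues collide. Our purpose is to give lower bounds that hold at every point and for every $q$.

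Put $|q|=\max_j|q_j|_{g_0}^{1/j}$ and $\|q\|=\max_\Sigma|q|$. Multiplying the Higgs field by $t$ replaces $q$ by $tq:=(t^2q_2,\dots,t^nq_n)$. We call $q$ \emph{lacunary} if $n\geq4$ and $q_j=0$ for all $j<3n/4$. This class contains all $(0,\dots,0,q_{n-1},q_n)$, and for $n=4$ it consists of all minimal surfaces. Throughout,
\[
\delta=\frac1{8n^6}\quad\text{for general $q$},\qquad \delta=1\quad\text{for lacunary $q$}.
\]

\medskip
$\bullet$ \textbf{Harnack Inequality.} The value of the metric at one point controls it everywhere.
\begin{thm}\label{harnack}
There is $C=C(n,\Sigma)$ such that for every $q$,
\[
\max_\Sigma\log\En_q\leq C\min_\Sigma\log\En_q,\qquad
\min_\Sigma\En_q\geq C^{-1}\Big(\max_\Sigma\En_q\Big)^{\frac{\delta}{d+1}}.
\]
In particular, $q\mapsto\En_q(x)$ is a proper function for each single point $x\in\Sigma$.
\end{thm}
The rigidity in \cite{DL,Li} is the case $\min\log\En_q=0$. No exponent larger than $1/(d+1)$ works for all surfaces of a given genus (Remark \ref{sharp}). So the exponent is optimal for lacunary $q$, and in general it has the optimal order in the genus.

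\medskip
$\bullet$ \textbf{Metric Domination.} The Fuchsian metric in the domination theorem can be replaced by non-Fuchsian ones.
\begin{thm}\label{dom}
There is $c=c(n,\Sigma)>0$ such that for $\|q\|=1$ and $t>0$,
\[
g_{tq}>g_{sq}\ \text{ at every point of $\Sigma$,}\qquad\text{whenever }\ 0\leq s\leq c\min\{t,t^\delta\}.
\]
\end{thm}
Li's theorem is the case $s=0$. Dai and Li conjectured that the energy density increases pointwise along the $\mathbb C^*$-orbit of any stable Higgs bundle. This is true for cyclic Higgs bundles \cite{DL2,ST}. Hu \cite{Hu} proved it in rank $2$ and disproved it in every rank at least $3$. In his examples, which lie outside the Hitchin component, the energy density at a point tends to zero along the orbit. For lacunary $q$, Theorem \ref{dom} is the conjectured monotonicity up to a constant factor in the parameter.

\medskip
$\bullet$ \textbf{Hitchin System vs Scalar Equation.} In their two cases, Dai and Li also compared the diagonal harmonic metric with solutions of vortex equations. For general $q$ the harmonic metric is not diagonal, but one scalar equation still controls $g_q$. Let $\sigma_q=e^w$, where $w$ is the unique solution of
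\begin{equation}\label{vortex}
\triangle_{g_0}w=e^w-1-\sum_{j=2}^n|q_j|^2_{g_0}e^{(1-j)w}.
\end{equation}
\begin{thm}\label{comp}
There is $C$, depending only on $n$ and not on $\Sigma$, such that $\En_q\leq C\sigma_q$ for all $q$, and
\begin{enumerate}
\item $\En_{tq}\geq C^{-1}\sigma_{t^\delta q}$ with $\delta=1/(8n^6)$, whenever $\|q\|=1$ and $t\geq1$;
\item $\En_q\geq C^{-1}\sigma_q$ for every lacunary $q$.
\end{enumerate}
\end{thm}

\begin{rem}
We do not know whether part (2) holds for all Hitchin minimal surfaces when $n\geq5$, or whether Theorem \ref{dom} holds for all $s<t$. The negative curvature conjecture of \cite{DL} is not settled here.
\end{rem}

The filtration in Section \ref{rewrite} and its differential inequalities are due to Li \cite{Li}, whose estimate we use as an input. Our bound for spectral projections adapts the method of Simpson \cite{Sim90} and Mochizuki \cite{Mo}. The new step for part (1) is to apply Li's inequalities inside a spectral summand of $E$, with the resultant as a barrier. For part (2) we construct a complete metric on which a failure of the estimate would concentrate more than $2\pi$ of curvature.

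\medskip
\textbf{Structure of the article.} Section \ref{pre} fixes notation, and Section \ref{rewrite} derives the differential inequalities. The two parts of Theorem \ref{comp} are proved in Sections \ref{general} and \ref{lac}. Theorems \ref{harnack} and \ref{dom} are deduced in Section \ref{final}.

\section{Preliminaries and notations}\label{pre}
For a Hermitian metric $g=g\,dz\otimes d\bar z$, put $\triangle_g=g^{-1}\partial_z\partial_{\bar z}$. The Riemannian metric $2g|dz|^2$ has curvature $K_g=-\triangle_g\log g$ and area form $dA_g$. We have $K_{g_0}=-1$, and we abbreviate $\triangle_0=\triangle_{g_0}$. Let
\[
r_k=\tfrac12k(n-k),\qquad R=\sum_{k=1}^{n-1}r_k,\qquad\text{so that }\ 2r_k-r_{k-1}-r_{k+1}=1 .
\]
Let $J$ be the matrix with $J_{k,k+1}=\sqrt{r_k}$ and all other entries zero. Following \cite{Hit92,Li},
\[
E=K^{\frac{n-1}2}\oplus K^{\frac{n-3}2}\oplus\dots\oplus K^{\frac{1-n}2},\qquad
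\phi=\phi_q=J^{T}+\sum_{j=2}^nq_jJ^{j-1}.
\]
This Higgs bundle is stable. By \cite{Hit87,Sim88}, there is a unique Hermitian metric $h$ of determinant one with $F^{\nabla^h}+[\phi,\phi^*]=0$. Stability makes the linearized equation invertible, so $h$ depends smoothly on $q$. For $q=0$ it is the diagonal metric $h_0$ induced by $g_0$. Unless stated otherwise, norms are taken with $h$ and $g_0$, and endomorphisms carry the Hilbert--Schmidt norm. Then $\En_q=|\phi|^2/R$.

We use three standard facts.

(i) The coefficients of $P(\lambda)=\det(\lambda-\phi)$ are weighted homogeneous polynomials in $q$, and they all vanish at a point only if $q$ does. So the spectral radius of $\phi$ is comparable to $|q|$, with constants depending only on $n$. For lacunary $q$ we have $\tr\phi^j=0$ for $1\leq j<3n/4$.

(ii) The field $\phi$ is symmetric for the antidiagonal pairing $Q$ on $E$. By uniqueness of $h$, the map $Q:E\to E^*$ is an isometry.

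(iii) Let $\eta$ be a local holomorphic section of $\mathbb V\otimes K^\nu$, where $\mathbb V$ is $\operatorname{End}E$ or $\Lambda^kE$, with $\phi$ acting as a derivation. With norms taken for $h$ and any $g$, the Hitchin equation gives, where $\eta\neq0$,
\begin{equation}\label{bochner}
\triangle_g\log|\eta|^2\geq\frac{|\phi^*\eta|^2-|\phi\eta|^2}{|\eta|^2}+\nu K_g .
\end{equation}

Until Section \ref{final}, the letters $c,C$ denote positive constants that depend only on $n$.

\section{Rewriting the Hitchin equation along a cyclic vector}\label{rewrite}
For a local holomorphic section $\zeta$ of $E\otimes K^{-r_1}$, put $\zeta_0=1$ and
\[
\zeta_k=\zeta\wedge\phi\zeta\wedge\dots\wedge\phi^{k-1}\zeta,
\]
a holomorphic section of $\Lambda^kE\otimes K^{-r_k}$.
\begin{lem}\label{toda}
Where $\zeta_k\neq0$, let $\Pi$ be the orthogonal projection onto the $k$-plane of $\zeta_k$. Then
\[
\triangle_g\log|\zeta_k|^2\geq-r_kK_g+|\Pi\phi\Pi^\perp|^2-\frac{|\zeta_{k-1}|^2|\zeta_{k+1}|^2}{|\zeta_k|^4}.
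\]
\end{lem}
\begin{proof}
For $\eta=\zeta_k$, the fraction in \eqref{bochner} equals $\tr(\Pi[\phi,\phi^*])=|\Pi\phi\Pi^\perp|^2-|\Pi^\perp\phi\Pi|^2$. Apply Gram--Schmidt to $\zeta,\phi\zeta,\dots$. In the resulting basis $\Pi^\perp\phi\Pi$ has at most one nonzero entry, of modulus $|\zeta_{k-1}||\zeta_{k+1}|/|\zeta_k|^2$.
\end{proof}

Let $\xi$ be the inclusion of the first summand of $E$. It is a cyclic vector for $\phi$. The section $\xi_k$ does not depend on $q$, and its $k$-plane $F_k$ is the sum of the first $k$ summands. Define
\[
v_k=\log\frac{|\xi_k|^2_{h_0}}{|\xi_k|_h^2},\qquad v=\min_{0<k<n}\frac{v_k}{r_k}.
\]
Then $v_0=v_n=0$. The $Q$-orthogonal complement of $F_k$ is $F_{n-k}$, so $v_k=v_{n-k}$. If $\Pi_k$ is the orthogonal projection onto $F_k$, then $\gamma_k=|\Pi_k^\perp\phi\Pi_k|$ satisfies $\gamma_k^2=r_ke^{2v_k-v_{k-1}-v_{k+1}}$. Lemma \ref{toda} becomes
\begin{equation}\label{vk}
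\triangle_0v_k\leq r_k\big(e^{2v_k-v_{k-1}-v_{k+1}}-1\big)-|\Pi_k\phi\Pi_k^\perp|^2 .
\end{equation}
Since $|\phi|^2\geq\sum\gamma_k^2$, Jensen's inequality and summation by parts give
\begin{equation}\label{jensen}
\log\En_q\geq\frac1R\sum_kv_k\geq v .
\end{equation}
We quote \cite[Lemma 4.1]{Li}, where $v_k$ has the opposite sign.
\begin{thm}[Li]\label{li}
If $q\neq0$, then $v_k>0$ on $\Sigma$ for $0<k<n$.
\end{thm}

\section{Comparison to the scalar equation}\label{general}
The right side of \eqref{vortex} is strictly increasing in $w$. The functions $0$ and $\frac1j\log|q_j|^2$ are subsolutions, and $\log(n\max\{1,\|q\|^2\})$ is a supersolution. So \eqref{vortex} has a unique solution, $\sigma_{tq}$ is nondecreasing in $t\geq0$, and
\begin{equation}\label{sig}
\max\{1,|q|^2\}\leq\sigma_q\leq n\max\{1,\|q\|^2\}.
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem \ref{comp}]
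A nonzero nilpotent matrix is not normal. By compactness and (i), there is $c$ such that $|q|\leq c|\phi|$ implies $|[\phi,\phi^*]|^2\geq c|\phi|^4$. At a maximum of $|\phi|^2/\sigma_q$, equation \eqref{vortex} and inequality \eqref{bochner} for $\eta=\phi$ give $|[\phi,\phi^*]|^2\leq\sigma_q|\phi|^2$. So at that point either $|\phi|^2\leq\sigma_q/c$ or $|\phi|^2\leq|q|^2/c^2\leq\sigma_q/c^2$.
\end{proof}

The lower bound rests on the following lemma, which we prove afterwards.
\begin{lem}\label{key}
Let $t=\|q\|\geq1$ and $\epsilon=1/(4n^2)$. On the set $\{|q|\geq t^{1-\epsilon/2}\}$,
\[
v\geq\frac{\log t}{4n^6}-C .
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{comp}(1)]
Rename $tq$ as $q$, so that $\|q\|=t$. Let $w$ solve \eqref{vortex} for $q'=t^{\delta-1}q$. By \eqref{jensen} it suffices to bound $w-v$ from above. Let $x$ be a maximum point of $w-v$.

If $|q|(x)\geq t^{1-\epsilon/2}$, then \eqref{sig} and Lemma \ref{key} give $w\leq2\delta\log t+\log n\leq v+C$ at $x$. Otherwise $|q'|(x)\leq1$, since $\delta\leq\epsilon/2$. Choose $k$ with $v_k(x)=r_kv(x)$. Then $2v_k-v_{k-1}-v_{k+1}\leq v$ at $x$, and $w-v_k/r_k$ has a maximum at $x$. By \eqref{vortex} and \eqref{vk},
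\[
0\geq\triangle_0(w-v_k/r_k)\geq e^w-(n-1)-e^v .
\]
As $v\geq0$, we obtain $e^w\leq ne^v$ at $x$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Since $v\geq0$, we may assume that $t$ exceeds any given constant depending on $n$. By the upper bound just proved, $|\phi|\leq T/2$ with $T=C_0t$ and $C_0=C_0(n)$.

Let $Y$ be the set of triples $(x,P_1,P_2)$, where $P=P_1P_2$ is a factorization at $x\in\Sigma$ into coprime monic polynomials of positive degree. The differential of $(P_1,P_2)\mapsto P_1P_2$ is the Sylvester matrix, whose determinant is the resultant up to sign. Hence $Y\to\Sigma$ is a local biholomorphism, and we pull everything back to $Y$. Put $m=\deg P_1$ and
\[
D=-\log\frac{|\operatorname{Res}(P_1,P_2)|}{T^{m(n-m)}}=\sum_{P_1(\lambda)=0,\ P_2(\lambda')=0}\log\frac{T}{|\lambda-\lambda'|}\ \geq0 .
\]
The space of all monic factorizations is compact, so $D$ is proper on $Y$. The resultant is a holomorphic section of $K^{m(n-m)}$, so
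\begin{equation}\label{D}
\triangle_0D=\tfrac12m(n-m)\leq n^2/8 .
\end{equation}
After the roots are divided by $T$, the coefficients of $P$ are bounded holomorphic differentials. Their covariant derivatives are bounded by the Cauchy estimate on $\widetilde\Sigma$. By Cramer's rule, the coefficients of the rescaled $P_1,P_2$ have covariant derivatives at most $Ce^D$. Hence $|\nabla D|\leq Ce^{2D}$.

Let $\pi$ be the projection onto $\ker P_1(\phi)$ along $\ker P_2(\phi)$. It is holomorphic on $Y$ and commutes with $\phi$. Put $\ell=\frac17\log t$.

\smallskip
Step 1: We show that $|\pi|\leq C$ on $\{D\leq\ell\}$. In the splitting $\operatorname{im}\pi\oplus(\operatorname{im}\pi)^\perp$,
\[
\phi=\begin{pmatrix}\phi_1&\phi_{12}\\0&\phi_2\end{pmatrix},\qquad
\pi=\begin{pmatrix}1&X\\0&0\end{pmatrix},\qquad \phi_1X-X\phi_2=\phi_{12}.
\]
The operators $X\mapsto\phi_1X-X\phi_2$ and $Z\mapsto\phi_2Z-Z\phi_1$ have operator norm at most $T$ and determinant of modulus $T^{m(n-m)}e^{-D}$. So their least singular values are at least $Te^{-D}$. This gives $|X|\leq e^D$. The lower left block of $[\phi,\pi^*]$ is $\phi_2X^*-X^*\phi_1$, so it also gives $|[\phi^*,\pi]|\geq Te^{-D}|X|$. Thus $u=\log|\pi|^2=\log(m+|X|^2)$ satisfies $u\leq\log n+2D$, and by \eqref{bochner},
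\[
\triangle_0u\geq\tfrac12T^2e^{-2D}\qquad\text{where }u\geq\log2n .
\]
On the compact set $\{D\leq2\ell\}$ consider $\beta=4\ell e^{D-2\ell}$. For large $t$,
\[
\triangle_0\beta\leq C\ell e^{8\ell}<\tfrac12C_0^2e^{10\ell}\leq\tfrac12T^2e^{-2D}.
\]
Also $u-\beta\leq\log n$ where $D=2\ell$. The maximum principle gives $u\leq\beta+\log2n$, and $\beta\leq2$ on $\{D\leq\ell\}$.

\smallskip
Step 2: We show that
\begin{equation}\label{v1}
v_1\geq\frac{\log t}{14n^3}-C\qquad\text{on }\{|q|\geq t^{1-\epsilon}\}.
\end{equation}
Let $\zeta=\pi\xi$, so that $\zeta_k=(\Lambda^k\pi)\xi_k$. Since $\xi$ is cyclic, $\zeta_k\neq0$ for $k\leq m$, whereas $\zeta_{m+1}=0$. Put
\[
u_k=\log|\zeta_k|^2,\qquad \Phi=\max_{1\leq k\leq m}\frac{u_k+k^2}{k}.
\]
By Step 1 and Theorem \ref{li}, $\Phi\leq C$ on $\{D\leq\ell\}$. If the index $k$ realizes $\Phi$ at a point, then $u_{k-1}+u_{k+1}-2u_k\leq-2$ there. This includes the end cases, because $u_0=0$ and $u_{m+1}=-\infty$. Since $k\leq m<n$, we have $r_k\geq\frac12$. By Lemma \ref{toda} and \eqref{D}, at that point
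\[
\triangle_0\Big(\frac{u_k}k-\frac D{n^3}\Big)\geq\frac{\frac12-e^{-2}}{n}-\frac1{8n}>0 .
\]
So $\Phi-D/n^3$ has no local maximum, and its maximum on $\{D\leq\ell\}$ is attained where $D=\ell$. Hence
\begin{equation}\label{proj}
\log|\pi\xi|^2\leq C-(\ell-D)/n^3\qquad\text{on }\{D\leq\ell\}.
\end{equation}
Now let $|q|(x)\geq t^{1-\epsilon}$, and let $\varrho$ be the spectral radius at $x$. The eigenvalues sum to zero, so two of them are at least $\varrho$ apart. The spectrum therefore splits into two nonempty parts at distance at least $\varrho/n$. For the corresponding factorization,
\[
D\leq\tfrac14n^2\log(nT/\varrho)\leq\tfrac1{16}\log t+C\leq\ell/2 .
\]
Applying \eqref{proj} to both orderings of the factors bounds $\pi\xi$ and $(1-\pi)\xi$. This proves \eqref{v1}.

\smallskip
Step 3: We pass from $v_1$ to all $v_k$. Fix $j$ and put
\[
B=\tfrac1j\log|q_j|-(1-\epsilon)\log t,\qquad \Psi=\min_{0<k<n}\frac{v_k+2r_k}{n-k}.
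\]
On the compact set $\{B\geq0\}$ we have $\triangle_0B=-\frac12$ and $\epsilon B\leq(\log t)/(16n^4)$. We claim that $\Psi\geq\epsilon B$ on this set. If not, $\Psi-\epsilon B$ has a negative minimum, at a point with $B>0$ because $\Psi\geq0$. Let $k$ realize $\Psi$ there. By \eqref{v1}, $k\geq2$ for large $t$. Comparing with the indices $k\pm1$, and using $v_n+2r_n=0$, we get $2v_k-v_{k-1}-v_{k+1}\leq-2$. Then \eqref{vk} gives
\[
\triangle_0\Big(\frac{v_k}{n-k}-\epsilon B\Big)\leq\frac k2(e^{-2}-1)+\frac\epsilon2<0,
\]
which is impossible at a minimum.

At a point with $|q|\geq t^{1-\epsilon/2}$, some $j$ has $B\geq\frac\epsilon2\log t$. So $v_k\geq(\log t)/(32n^4)-C$ there for $0<k<n$. Since $r_k\leq n^2/8$, the lemma follows.
\end{proof}

\section{The optimal comparison in the lacunary case}\label{lac}
In this section $q$ is lacunary and $l=\lfloor n/4\rfloor$. All norms, including $\gamma_k$, are now taken with $h$ and $g=\sigma_qg_0$. We know that $|\phi|\leq C$, and we must show that $|\phi|\geq c$.

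Equation \eqref{vortex} says that
\[
K_g=-\kappa,\qquad \kappa=1-\sum_j|q_j|^2 .
\]
Since $\triangle_g|q_j|^2\geq-j\kappa|q_j|^2$, the function $\kappa$ has no negative minimum. Thus
\begin{equation}\label{kappa}
0\leq\kappa\leq1,\qquad \triangle_g\kappa\leq n\kappa .
\end{equation}
Put $U_k=r_k\log\sigma_q-v_k$, which is $\log|\xi_k|^2$ up to an additive constant. Then $U_0=0$, $U_k=U_{n-k}$, and
\begin{equation}\label{U}
\triangle_gU_k\geq r_k\kappa-\gamma_k^2,\qquad \gamma_k^2=r_ke^{U_{k-1}+U_{k+1}-2U_k}.
\end{equation}

\begin{lem}\label{alg}
(1) Where $\kappa\leq\frac12$, we have $|U_k-U_l|\leq C$ for $l\leq k\leq n-l$.

(2) For each $\eta>0$ there is $\gamma_*=\gamma_*(n,\eta)>0$ with the following property. On the open set $O=\{\kappa<\frac12,\ \gamma_l<\gamma_*\}$ there is a smooth function $\widetilde U$ with
\[
|\widetilde U-U_l|\leq\eta,\qquad \triangle_g\widetilde U\geq r_l\kappa-Ce^{2(U_{l-1}-U_l)} .
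\]
\end{lem}
\begin{proof}
At a point with $\kappa\leq\frac12$, take a frame that is orthonormal for both $h$ and $Q$. Then $\phi$ lies in a fixed compact set of symmetric, non-nilpotent matrices with $\tr\phi^j=0$ for $1\leq j<n-l$. By the Vandermonde determinant, each such matrix has at least $n-l$ distinct eigenvalues.

Suppose that $\gamma_k\to0$ along a sequence of such points, on any surfaces, with $k\leq n/2$. Pass to a limit of the matrices and flags. The limit matrix preserves the isotropic space $F_k$ and its $Q$-orthogonal complement. So $P=P_1^2P_2$, where $P_1$ is the characteristic polynomial on $F_k$. Counting distinct roots gives $k\leq l$, and shows that $P_1P_2$ has simple roots if $k=l$.

In particular $c\leq\gamma_k\leq C$ for $l<k<n-l$. So the second differences of $U_k$ are bounded in this range, and $U_l=U_{n-l}$ gives (1).

For small $\gamma_*$, the same limit argument describes $\phi$ on $O$. Its spectrum consists of $l$ close pairs and $n-2l$ single eigenvalues, and these $n-l$ groups are at mutual distance at least $c$. Let $\pi$ be the spectral projection for the $2l$ paired eigenvalues. It is holomorphic on $O$ and bounded. As $\gamma_*\to0$, the restriction of $\pi$ to $F_l$ tends uniformly to the inclusion. Let $\zeta=\pi\xi$. Then $|\zeta_k|/|\xi_k|$ is uniformly close to $1$ for $k\leq l$. We set
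\[
\widetilde U=U_l+\log\big(|\zeta_l|^2/|\xi_l|^2\big).
\]

It remains to bound the last term in Lemma \ref{toda}. Let $y_k=p_k(\phi)\zeta$, $0\leq k\leq l$, be the orthogonalization of $\zeta,\dots,\phi^l\zeta$, with $p_k$ monic of degree $k$. Then $|y_k|=|\zeta_{k+1}|/|\zeta_k|$ and $|y_{k+1}|\leq|\phi y_k|\leq C|y_k|$. The polynomial $p_k$ is the characteristic polynomial of the compression of $\phi$ to $\pi F_k$, so its coefficients are bounded.

The pairing $Q(\xi,\phi^j\xi)$ vanishes for $j<n-1$ and is a constant $c_0$ for $j=n-1$. Hence $Q(\xi,(\lambda-\phi)^{-1}\xi)=c_0/P(\lambda)$. It follows that $Q(y_i,y_j)$ is the sum of the residues of $c_0p_ip_j/P$ at the paired eigenvalues. Writing this sum as an integral over circles of fixed radius around the pairs gives $|Q(y_i,y_j)|\leq C$.

In the limit considered above, $F_l$ is a maximal isotropic subspace of the nondegenerate space $\operatorname{im}\pi$. So for small $\gamma_*$, the form $Q$ pairs $\pi F_l$ with its $h$-orthogonal complement in $\operatorname{im}\pi$ in a uniformly nondegenerate way. The vector $y_l$ lies in that complement. Therefore
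\[
|y_l|\leq C\max_{i<l}\frac{|Q(y_l,y_i)|}{|y_i|}\leq\frac C{|y_{l-1}|}.
\]
The last term in Lemma \ref{toda} is then $|y_l|^2/|y_{l-1}|^2\leq C|y_{l-1}|^{-4}\leq Ce^{2(U_{l-1}-U_l)}$.
\end{proof}

We combine these inequalities into one. What matters is that the coefficient of $\kappa$ exceeds $2$.
\begin{lem}\label{W}
There are $\epsilon,C_1>0$ depending only on $n$, and a smooth function $W\geq0$ on $\Sigma$, such that $U_k\leq CW$ for all $k$ and
\begin{equation}\label{Weq}
\triangle_gW\geq(2+\epsilon)\kappa-C_1e^{-W}.
\end{equation}
\end{lem}
\begin{proof}
Define $a_k=a_{n-k}$ by $a_k=\frac12k(2l-k)$ for $k\leq l$, and $a_k=a_l$ for $l\leq k\leq n-l$. Since $4l\leq n$, we have $r_k>2a_k$ for $0<k<n$. Choose $\epsilon\in(0,1)$ so small that
\[
b_k:=a_k+\epsilon r_k\quad\text{satisfies}\quad r_k\geq(2+2\epsilon)b_k .
\]
The numbers $d_k=2b_k-b_{k-1}-b_{k+1}$ are all at least $\epsilon$, and $d_k\geq1$ for $k<l$. Moreover $b_l-b_{l-1}\geq\frac12$, and $b_k>b_l$ for $l<k\leq n/2$.

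Put $\eta=\epsilon/(100n)$, and choose $\gamma_*$ in Lemma \ref{alg} so that $|\widetilde U-U_l|\leq\eta b_l$. Consider a large constant $\Lambda=\Lambda(n)$ and the functions
\[
W_k=\frac{U_k}{b_k}\quad(1\leq k\leq n/2),\qquad
\widetilde W=\frac{\widetilde U}{b_l}+\frac\epsilon n\Big(\frac14-\kappa\Big)\quad\text{on }O .
\]
Let $W$ be the regularized maximum of width $\eta$ of $\Lambda$, the $W_k$ and, on $O$, $\widetilde W$ \cite[Lemma I.5.18]{Dem}. The regularized maximum is smooth, convex and nondecreasing, and commutes with adding a constant to all entries. It lies between the maximum and the maximum plus $\eta$. Entries more than $2\eta$ below the maximum may be deleted; we call the remaining entries \emph{active}.

Since $U_j\leq b_jW$ for all $j$, \eqref{U} shows that
\begin{equation}\label{small}
W_k\geq W-2\quad\Longrightarrow\quad\gamma_k^2\leq Ce^{-d_kW}\leq Ce^{-\epsilon\Lambda},
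\end{equation}
with $C$ independent of $\Lambda$. If $\widetilde W$ is active, then comparison with $W_l$ gives $\kappa<\frac38$ and $W_l\geq W-2$. For large $\Lambda$ this forces $\gamma_l<\gamma_*/2$. So $\widetilde W$ is inactive near the boundary of $O$, and $W$ is smooth on $\Sigma$.

By convexity, $\triangle_gW$ is at least the smallest Laplacian of an active entry. We check that each of these is bounded below by the right side of \eqref{Weq}.

If $W_k$ is active with $k<l$, this follows from \eqref{U}, \eqref{small} and $d_k\geq1$.

If $W_k$ is active with $k\geq l$, we claim that $\kappa\geq\frac18$. Suppose $\kappa<\frac18$. For $k>l$, Lemma \ref{alg}(1) and $b_k>b_l$ give $W_l>W_k+1$ when $\Lambda$ is large. For $k=l$, the point lies in $O$ by \eqref{small}, and $\widetilde W>W_l+2\eta$. Both contradict activity. So for large $\Lambda$,
\[
\triangle_gW_k\geq(2+2\epsilon)\kappa-Ce^{-\epsilon\Lambda}\geq(2+\epsilon)\kappa .
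\]

If $\widetilde W$ is active, then $2(U_{l-1}-U_l)\leq-2(b_l-b_{l-1})W+C\leq-W+C$. Lemma \ref{alg}(2) and \eqref{kappa} give $\triangle_g\widetilde W\geq(2+\epsilon)\kappa-Ce^{-W}$.

If $\Lambda$ is active, then $W\leq\Lambda+1$, and it suffices to take $C_1\geq3e^{\Lambda+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}(2)]
Consider the metric $\tau=e^{-W}g\leq g$, lifted to $\widetilde\Sigma$, where it is complete. By \eqref{Weq},
\begin{equation}\label{mu}
\mu:=(K_\tau+C_1)\,dA_\tau=(\triangle_gW-\kappa+C_1e^{-W})\,dA_g\geq(1+\epsilon)\kappa\,dA_g .
\end{equation}
In particular $K_\tau\geq-C_1$. We use the Fiala--Hartman inequality \cite{Har,SST}: for the metric balls $B_u$ about a point of a complete Riemannian plane, and almost every $b>0$,
\[
0\leq\operatorname{length}(\partial B_b)\leq\int_0^b\Big(2\pi-\int_{B_u}K_\tau\,dA_\tau\Big)du .
\]
Since $\mu\geq0$, it follows that for $0<r<b$,
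\begin{equation}\label{fiala}
\mu(B_r)\leq\frac b{b-r}\big(2\pi+C_1A(b)\big),
\end{equation}
where $A(b)$ is the area of a ball of radius $b$ in constant curvature $-C_1$.

Suppose that there are surfaces $\Sigma_i$, lacunary differentials on them, and points $x_i$ with $|\phi|(x_i)\to0$. The pointed surfaces $(\widetilde\Sigma_i,g,x_i)$ are complete and simply connected, with curvature in $[-1,0]$. After passing to a subsequence they converge, in $C^{1,\alpha}$ in isothermal charts, to a complete simply connected surface $(X,g,x)$. The bounded holomorphic differentials $q_j$ converge as well, and $K_g=-\kappa$ holds in the limit.

\smallskip
Step 1: We show that $\int_X\kappa\,dA_g\geq2\pi$. The harmonic maps have bounded energy density, so $|\phi|$ is uniformly Lipschitz by the interior estimates for harmonic maps. Since $|q_j|\leq C|\phi|^j$, the limit of $q_j$ vanishes at $x$ to order at least $j$. If all the limits are zero, then $\kappa=1$ and the integral is infinite. So assume that some limit $q_j$ is nonzero and that the integral is finite. By Huber's theorem \cite{Hub}, $X$ is then conformally $\mathbb C$, with $x=0$. The subharmonic function $\log g$ satisfies $\log g\geq\frac2j\log|q_j(z)|$. By Jensen's formula its mean over $|z|=r$ is at least $2\log r-O(1)$ as $r\to\infty$. Hence
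\[
\int_X\kappa\,dA_g=2\int_{\mathbb C}\partial_z\partial_{\bar z}\log g\;dx\,dy\geq2\pi .
\]

Step 2: We show that $W\to\infty$ in measure on compact sets. By \eqref{jensen}, $|\phi|^2\geq R\exp(-\sum U_k/R)$, so $W(x_i)\to\infty$. We have $\triangle_gW\geq-C_1$. A $g$-ball lies in the $\tau$-ball of the same radius, so \eqref{mu} and \eqref{fiala} bound $\triangle_gW$ in $L^1$ on each fixed $g$-ball. On a large disc about $x_i$, write $W=H+G$, where $H$ is harmonic with the boundary values of $W$. The Green potential $G$ is bounded above and bounded in $L^1$. Thus $H\geq0$ and $H(x_i)\to\infty$. By the classical Harnack inequality, $H\to\infty$ locally uniformly, which proves the claim.

\smallskip
Step 3: The functions $\operatorname{dist}_\tau(x_i,\cdot)$ have $g$-gradient at most $e^{-W/2}\leq1$. By Step 2 these gradients tend to zero in measure, so the functions tend to zero uniformly on compact sets. Thus for any $r>0$, each fixed $g$-ball about $x_i$ eventually lies in the $\tau$-ball $B_r$. By \eqref{mu} and Step 1,
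\[
\liminf_i\mu(B_r)\geq2\pi(1+\epsilon).
\]
This contradicts \eqref{fiala} when $b$ and $r/b$ are small.
\end{proof}

\section{Harnack inequality and domination of pullback metrics}\label{final}
From now on norms are again taken with $g_0$, and constants may depend on $n$ and $\Sigma$. We need one estimate for large $q$ and one for small $q$.

\begin{lem}\label{growth}
If $\|q\|=1$ and $t\geq s\geq1$, then $\sigma_{tq}\geq c\,(t/s)^{2/(d+1)}\sigma_{sq}$ on $\Sigma$.
\end{lem}
\begin{proof}
Given $x\in\Sigma$, identify $\widetilde\Sigma$ with the unit disc so that $0$ lies over $x$. Write $q_j=q_j(z)dz^j$, and put $M(r)=\max_j\max_{|z|\leq r}|q_j(z)|^{1/j}$ for $r\leq\frac12$. A nonzero section of $K^j$ vanishes to order at most $jd$. By compactness, the Taylor coefficients $\alpha_0,\dots,\alpha_{jd}$ of $q_j$ at $0$ therefore control its sup norm on $\Sigma$, uniformly in $x$. With Cauchy's estimate for the remaining coefficients, $\max_{|z|\leq r}|q_j(z)|$ is comparable to $\max_{i\leq jd}|\alpha_i|r^i$. Thus
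\begin{equation}\label{doubling}
M(\tfrac14)\geq c,\qquad M(r')\geq c\,(r'/r)^dM(r)\quad\text{for }r'\leq r\leq\tfrac12 .
\end{equation}
For $t$ larger than a constant $t_0$, define $\rho=\rho_t<\frac14$ by $t\rho M(\rho)=1$. We claim that
\begin{equation}\label{scale}
c\rho_t^{-2}\leq\sigma_{tq}(x)\leq C\rho_t^{-2}.
\end{equation}

By \eqref{doubling}, $|tq|\leq C/\rho$ on $|z|<2\rho$. If $g'$ is the hyperbolic metric of this disc and $C'$ is large, then $\log(C'g'/g_0)$ is a supersolution of \eqref{vortex} that tends to $+\infty$ at the boundary. So $\sigma_{tq}\leq C_2\rho^{-2}$ on $|z|\leq3\rho/2$. On this smaller disc the function $y=\log(C_2\rho^{-2}/\sigma_{tq})$ is nonnegative, and $|\triangle_0y|\leq C\rho^{-2}$ by \eqref{vortex} and \eqref{sig}. By \eqref{sig}, $y\leq C$ at a point of $|z|\leq\rho$ where $M(\rho)$ is attained. The Harnack inequality for the Poisson equation gives $y(0)\leq C$. This proves \eqref{scale}.

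For $t\geq s\geq t_0$, \eqref{doubling} gives $1=t\rho_tM(\rho_t)\geq c\,(t/s)(\rho_t/\rho_s)^{d+1}$, and the lemma follows from \eqref{scale}. For $1\leq s\leq t_0$ we have $1\leq\sigma_{sq}\leq C$, so this range only changes the constant.
\end{proof}

\begin{rem}\label{sharp}
Suppose that a holomorphic $1$-form $\omega$ has a zero of order $d$ at $x$, as happens at a Weierstrass point of a hyperelliptic surface. For $q=(0,\dots,0,\omega^n)$, \eqref{scale} gives $\En_{tq}(x)\leq Ct^{2/(d+1)}$, whereas $\max\En_{tq}\geq ct^2$. So the exponent $1/(d+1)$ cannot be increased.
\end{rem}

\begin{lem}\label{near}
Let $N=N(q)=\sum_j\max_\Sigma|q_j|^2$. If $N$ is small enough, then $cN\leq\log\En_q\leq CN$ on $\Sigma$.
\end{lem}
\begin{proof}
The $h_0$-adjoint of $J^T$ is $J$, which commutes with each $J^{j-1}$. So $h_0$ solves the Hitchin equation for $\phi_q$ up to an error $O(N)$. By the implicit function theorem, $h=h_0+O(N)$. Hence $v_k=O(N)$ and $\En_q=1+O(N)$. Comparing with the projections for $h_0$ also gives
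\[
\sum_k|\Pi_k\phi\Pi_k^\perp|^2\geq c\sum_j|q_j|^2-CN^{3/2}.
\]
Summing \eqref{vk} over $k$, we find that $V=\sum v_k$ satisfies
\[
(1-\triangle_0)V\geq c\sum_j|q_j|^2-CN^{3/2}.
\]
The Green function of $1-\triangle_0$ on $\Sigma$ has a positive lower bound, and $\int_\Sigma\sum|q_j|^2\geq cN$ by finite dimensionality. So $V\geq cN$ for small $N$, and \eqref{jensen} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{harnack}]
For $\|q\|=1$ and $t\geq1$, Theorem \ref{comp}, Lemma \ref{growth} and \eqref{sig} give
\[
c\,t^{2\delta/(d+1)}\leq\En_{tq}\leq Ct^2\qquad\text{on }\Sigma .
\]
For $t\leq1$ we have $1\leq\En_{tq}\leq C$. This proves the second inequality and properness. It also proves the first inequality for large $t$, and Lemma \ref{near} proves it for small $t$. The remaining differentials form a compact set that does not contain $0$. On that set $\log\En_q$ is continuous, and it is positive by Theorem \ref{li} and \eqref{jensen}.
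\end{proof}

\begin{proof}[Proof of Theorem \ref{dom}]
Suppose first that $t\geq1$ and $s\leq t^\delta$, and put $s'=\max\{s,1\}$. By Theorem \ref{comp} and Lemma \ref{growth},
\[
\En_{sq}\leq C\sigma_{s'q}\leq C\,(s'/t^\delta)^{2/(d+1)}\sigma_{t^\delta q}\leq C\,(s'/t^\delta)^{2/(d+1)}\En_{tq}.
\]
So there are $t_1$ and $c$ such that $\En_{sq}<\En_{tq}$ whenever $t\geq t_1$ and $s\leq ct^\delta$.

Next, $N(sq)\leq(s/t)^4N(tq)$ for $s\leq t$. By Lemma \ref{near}, after decreasing $c$ there is $t_2>0$ such that $\En_{sq}<\En_{tq}$ whenever $0<t\leq t_2$ and $s\leq ct$.

Finally, on the compact set $\{\|q\|=1,\ t_2\leq t\leq t_1\}$, the function $\log\En_{tq}$ has a positive lower bound. For $s\leq ct_1$ and small $c$, Lemma \ref{near} gives $\log\En_{sq}\leq Cs^4$. Decreasing $c$ once more finishes the proof.
\end{proof}

\end{document}
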